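\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thmintr}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}

\def\co{\colon\thinspace}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\WW}{\mathcal W}
\newcommand{\TT}{\mathcal T}
\newcommand{\rmd}{\mathrm d}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\bfp}{\mathbf p}
\newcommand{\bfq}{\mathbf q}
\newcommand{\bfw}{\mathbf w}
\newcommand{\bfx}{\mathbf x}
\newcommand{\bfy}{\mathbf y}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\title{Isotropic torus complements via holomorphic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

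\begin{abstract}
Barth--Schneider--Zehmisch recognised neighbourhoods of subcritical isotropic tori by the absence of short contractible periodic Reeb orbits. We give a simpler proof of their theorem, with the same sharp period bound. It uses closed holomorphic spheres in place of discs with varying Lagrangian boundary conditions, and it rests on a single gradient estimate.
\end{abstract}

\maketitle

\section{Introduction\label{sec:intro}}

Cut a compact domain out of a model contact manifold and insert another compact manifold $M$, keeping the contact form near the cut. If this changes the topology, one expects a short periodic Reeb orbit in $M$. For the $3$-ball this is a theorem of Eliashberg--Hofer \cite{eh94}, and for balls of higher dimension one of Geiges--Zehmisch \cite{gz16}. Barth--Schneider--Zehmisch \cite{bsz19} treated neighbourhoods of subcritical isotropic tori, and Kwon--Wiegand--Zehmisch \cite{kwz22} those of more general isotropic submanifolds. All these proofs study a boundary value problem for holomorphic discs in a symplectisation. Here we prove the theorem of \cite{bsz19} without a boundary value problem.

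\subsection{Main result\label{subsec:main}}

Let $0\leq d<n$ and $T^d=\R^d/2\pi\Z^d$. The model is
\[
Z=\R\times T^*T^d\times D^2\times\C^{n-1-d}\,,\qquad
\alpha_Z=\rmd b+\bfp\,\rmd\bfq+\tfrac12(x_0\rmd y_0-y_0\rmd x_0)-\bfy\,\rmd\bfx\,.
\]
The four factors have coordinates $b$, $(\bfq,\bfp)$, $z=x_0+\rmi y_0$ and $\bfx+\rmi\bfy$, and $D^2$ is the closed unit disc. The Reeb vector field is $\partial_b$.

Let $M$ be a compact, connected $(2n+1)$-manifold with a contact form $\alpha$ and with $\partial M\cong T^d\times S^{2n-d}$. A {\bf contact embedding} of $\partial M$ into $(Z,\alpha_Z)$ is an embedding $\varphi$ of a collar of $\partial M$ into $\Int Z$, with $\varphi^*\alpha_Z=\alpha$, that has three properties:
\begin{itemize}
\item no flow line of $\partial_b$ meets $\varphi(\partial M)$ more than twice;
\item the collar is mapped to the bounded side of $\varphi(\partial M)$;
\item a smooth isotopy in $Z$ takes $\varphi(\partial M)$ to the unit sphere bundle of $T^*T^d\oplus\underline{\R}^{2n+1-2d}$.
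\end{itemize}
Let $\inf_0(\alpha)\leq\infty$ be the infimum of the positive periods, not necessarily minimal, of contractible periodic Reeb orbits in $M$.

\begin{thmintr}[Barth--Schneider--Zehmisch]
\label{thm:main}
Suppose that $\partial M$ admits a contact embedding into $(Z,\alpha_Z)$ and that $\inf_0(\alpha)\geq\pi$. Then $M$ is homotopy equivalent to $T^d\times D^{2n+1-d}$, and diffeomorphic to it if $n\neq2$.
\end{thmintr}

Classical results in dimension $5$ remove the exception $n=2$, see Remark \ref{rem:five}.

\subsection{Filling by holomorphic spheres\label{subsec:filling}}

We glue $M$ into the model with $D^2$ replaced by $\C$ and call the result $\hat M$. Away from the compact set $S^1\times M$, the quotient $S^1\times\hat M$ of the symplectisation is biholomorphic to a product $E\times\C$. Adding $E\times\{\infty\}$ closes up the $\C$-factors to spheres. The proof has three steps.
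\begin{enumerate}
\item A holomorphic sphere that meets $E\times\{\infty\}$ once is a graph over the outside of the unit disc. By Stokes' theorem the rest of the sphere has contact area less than $\pi$. Bubbling would therefore produce a short Reeb orbit, so the gradients are uniformly bounded.
\item On one component of the moduli space this bound survives every small perturbation of the almost complex structure on $S^1\times M$. The perturbation need not respect the contact form, so ordinary transversality for simple spheres applies. We obtain a proper evaluation map of degree $\pm1$.
\item After projection to $\hat M$, the evaluation map is homotopic to a map into a $d$-torus. This forces the torus to be a deformation retract of $\hat M$, and the $s$-cobordism theorem finishes the proof.
\end{enumerate}

\subsection{Relation to earlier proofs\label{subsec:relation}}

Capping off in order to use spheres, and reading off topology from an evaluation map of degree one, are the ideas of the Eliashberg--Floer--McDuff theorem \cite{mcd91}. Geiges--Zehmisch \cite{gz12} used such a cap to find short Reeb orbits at the concave end of a cobordism. Our complex coordinates are those of Niederkr\"uger \cite[Proposition 5]{nie06}, as in \cite{gz16,bsz19}, and the gluing is taken from \cite{eh94,gz16,bsz19}. Holomorphic curves in the product of a circle and a contact manifold were studied by Savelyev \cite{sav16}, who also works with open and compact parts of moduli spaces, and by Oh--Savelyev \cite{os21}. Step (3) is a shortened form of the argument of Barth--Geiges--Zehmisch \cite{bgz19}.

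The simplification comes from steps (1) and (2). They remove the following parts of the proof in \cite{bsz19}, most of which are imported there from \cite{gz16}:
\begin{itemize}
\item Fredholm theory and orientations for varying Lagrangian boundary conditions;
\item $C^0$-bounds by Schwarz reflection, the boundary lemma and monotonicity;
\item the analysis of bubbling and breaking at the boundary;
\item indecomposability and Lazzarini's decomposition of discs;
\item injective points of the projected curves, and transversality among translation invariant almost complex structures.
\end{itemize}
In exchange we use the area theorem for univalent functions. No lemma of \cite{bgz19,bsz19,gz16,kwz22} is assumed. The analytic results we quote are stated in Section \ref{subsec:tools}.

\section{Standard holomorphic spheres\label{sec:standard}}

From now on the assumptions of Theorem \ref{thm:main} are in force.

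\subsection{The glued contact manifold\label{subsec:glue}}

Equip
\[
Y=\R\times T^*T^d\times\C\times\C^{n-1-d}=T^d\times\R^{2n+1-d}
\]
with the contact form $\alpha_Z$. Let $K\subset Y$ be the compact domain bounded by $\varphi(\partial M)$, and set
\[
\hat M:=(Y\setminus\Int K)\cup_\varphi M\,.
\]
The forms $\alpha_Z$ and $\alpha$ combine to a contact form $\hat\alpha$ on $\hat M$. By isotopy extension, a compactly supported diffeomorphism of $Y$ takes $K$ to $T^d\times D^{2n+1-d}$. Hence
\begin{equation}
\label{eq:collar}
\hat M\setminus\Int M=Y\setminus\Int K\cong\partial M\times[0,\infty)\,,
\end{equation}
and $M$ is a deformation retract of $\hat M$.

\begin{lem}
\label{lem:orbits}
We have $\inf_0(\hat\alpha)\geq\pi$.
\end{lem}

\begin{proof}
Consider the two rays in the directions $\pm\partial_b$ from a point of $Y\setminus K$. A ray that meets $\Int K$ meets $\partial K$ at least twice. So one of the rays avoids $\Int K$ and is an unbounded half orbit in $\hat M$. Thus all periodic orbits lie in $M$. As $M$ is a retract of $\hat M$, those contractible in $\hat M$ are contractible in $M$.
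\end{proof}

Put $h:=b^2+|\bfp|^2+|\bfx|^2+|\bfy|^2$, and choose $0<r<1$ and $R>0$ with
\[
K\subset\{|z|<r\}\cap\{h<R\}\,.
\]

\subsection{Complex coordinates\label{subsec:coordinates}}

An almost complex structure on $\R\times\hat M$ is {\bf cylindrical} if it is invariant under translation of the $\R$-coordinate $a$, maps $\partial_a$ to the Reeb vector field, and restricts to a $\rmd\hat\alpha$-compatible complex structure on $\ker\hat\alpha$. It then descends to $S^1\times\hat M$, where $S^1=\R/2\pi\Z$. We use the same term for $Y$. Set
\[
\bfw:=(\bfq-\rmi\bfp,\bfx+\rmi\bfy)\,,\qquad
\lambda:=\bfp\,\rmd\bfq-\bfy\,\rmd\bfx\,,\qquad
\psi:=\tfrac12|\mathrm{Im}\,\bfw|^2+\tfrac14|z|^2\,.
\]
Let $E:=\C^n/2\pi\Z^{d+1}$, where the lattice acts on the real parts of the first $d+1$ coordinates. We identify $S^1\times Y$ with $E\times\C$ by Niederkr\"uger's map
\[
(a,b,\bfw,z)\longmapsto\big((a-\psi+\rmi b,\bfw),z\big)\,.
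\]
The complex structure $J_0$ of $E\times\C$ satisfies $J_0\partial_a=\partial_b$ and
\[
-\rmd a\circ J_0=\rmd b-\rmd\psi\circ J_0=\alpha_Z\,.
\]
So $\ker\rmd a\cap\ker\alpha_Z$ is $J_0$-invariant. It projects complex isomorphically onto the $(\bfw,z)$-space, on which $\rmd\alpha_Z$ is the standard K\"ahler form. Hence $J_0$ is cylindrical.

We also regard $b$, $\lambda$ and $h$ as defined on $E$. There $\rmd\lambda$ is non-negative on complex lines. The function $h$ is proper on $E$, and it is plurisubharmonic as a sum of squares of pluriharmonic functions.

\subsection{The cap\label{subsec:cap}}

Let
\[
W:=S^1\times\hat M\,,\qquad U:=S^1\times\Int M\,.
\]
Choose a cylindrical almost complex structure $J$ on $W$ that equals $J_0$ outside $U$. Write $S^2=\C\cup\{\infty\}$ and
\[
\Delta:=\{r<|z|\leq\infty\}\,,\qquad
\Delta_\rho:=\{\rho\leq|z|\leq\infty\}\quad\text{for }\rho>r\,.
\]
Gluing $E\times\Delta$ to $W$ along $E\times(\Delta\setminus\{\infty\})$ gives an almost complex manifold
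\[
X=W\cup E_\infty\,,\qquad E_\infty:=E\times\{\infty\}\,,
\]
whose structure we still denote by $J$. In other words, $X$ is $E\times S^2$ with $S^1\times K$ replaced by $S^1\times M$.

Give $S^2$ the round metric $|\rmd t|/(1+|t|^2)$ and $E$ the flat metric. Extend the product metric from $X\setminus U$ to $X$. For a smooth map $u\co S^2\ra X$ let $\|\rmd u\|$ be the maximum of the operator norm $|\rmd u|$.

For every $c\in E$ such that $\{c\}\times S^2$ avoids $S^1\times\Int K$ we have the {\bf standard sphere}
\[
u_c\co S^2\lra X\,,\qquad u_c(t)=(c,t)\,.
\]
It satisfies $\|\rmd u_c\|=1$. In particular $u_c$ is defined whenever $h(c)>R$.

\section{A moduli problem\label{sec:moduli}}

\subsection{Analytic tools\label{subsec:tools}}

Let $\TT$ be the set of smooth non-decreasing functions $\tau\co\R\ra[0,1]$, regarded as functions of $a$. We quote four standard results.

\smallskip
\noindent{\bf (A) Area theorem} \cite[Theorem 2.1]{dur83}. If $g(z)=z+\sum_{k\geq1}g_kz^{-k}$ is holomorphic and injective on $\{|z|>r\}$, then $\sum_k k|g_k|^2r^{-2k}\leq r^2$.

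\smallskip
\noindent{\bf (E) Elliptic compactness} \cite[Theorem B.4.2]{ms12}. Let $J_\nu$ be a $C^\infty$-convergent sequence of almost complex structures. Then any sequence of $J_\nu$-holomorphic maps on $\C$ or $S^2$, with values in a fixed compact set and uniformly bounded differentials, has a $C^\infty_{\mathrm{loc}}$-convergent subsequence.

\smallskip
\noindent{\bf (H) Hofer's theorem} \cite[Theorem 31]{hof93}. Let $\tilde v=(a,f)\co\C\ra\R\times\hat M$ be non-constant and holomorphic for a cylindrical structure. Suppose that $f(\C)$ is relatively compact and that $\sup_{\tau\in\TT}\int_\C\tilde v^*\rmd(\tau\hat\alpha)<\infty$. Then there is a contractible periodic Reeb orbit of period $\int_\C f^*\rmd\hat\alpha>0$.

\smallskip
\noindent{\bf (T) Transversality} \cite[Theorem 3.1.6 and Remark 3.2.3]{ms12}, cf.\ \cite[Chapter 4]{wen14}. Let $U$ be a relatively compact open subset of an almost complex manifold $(X,J)$. There are almost complex structures $J'$, arbitrarily $C^\infty$-close to $J$ and equal to $J$ outside $U$, such that every simple $J'$-holomorphic sphere meeting $U$ is {\bf regular}, i.e.\ its linearised Cauchy--Riemann operator is onto. The simple regular parametrised spheres form a smooth oriented manifold in the $C^\infty$-topology, whose components may differ in dimension.

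\smallskip
The results (H) and (T) are often stated for closed manifolds, but their proofs take place in compact neighbourhoods of the curves. The references for (T) also fix a symplectic form. It only restricts the permitted variations of $J$, and we impose no such restriction.

\subsection{The moduli space\label{subsec:modspace}}

Call an almost complex structure $J'$ on $X$ {\bf admissible} if it equals $J$ outside $U$. Let $\WW(J')$ be the space of $J'$-holomorphic maps $u\co S^2\ra X$ with intersection number $u\cdot E_\infty=1$ that satisfy
\begin{equation}
\label{eq:norm}
u(\infty)\in E_\infty\,,\qquad z\big(u(t)\big)=t+O(1/t)\quad\text{as }t\ra\infty\,.
\end{equation}
Condition \eqref{eq:norm} says that $z\circ u$ has the same $2$-jet at $\infty$ as the identity of $S^2$. Both this condition and the intersection number pass to $C^\infty$-limits.

\subsection{Convergence\label{subsec:convergence}}

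In the next two lemmas $J'$ is any admissible structure.

\subsubsection{Maximum principle}

The function $\max(h,R)$ on $X\setminus U$ equals $R$ near $\partial U$. Extend it by the constant $R$ to a proper continuous function $H\co X\ra[R,\infty)$.

\begin{lem}
\label{lem:max}
For $u\in\WW(J')$ the function $H\circ u$ is constant. If $u$ avoids $U$, it is standard. In particular, all non-standard spheres lie in the compact set $\{H=R\}$.
\end{lem}

\begin{proof}
The function $H\circ u$ is subharmonic on $S^2$, hence constant. If $u$ avoids $U$, it is a holomorphic map to $E\times S^2$. The first component lifts to $\C^n$ and is therefore constant. The second has degree one, so it is the identity by \eqref{eq:norm}.
\end{proof}

\subsubsection{The spheres are graphs over $\Delta$}

\begin{lem}
\label{lem:graph}
For every $u\in\WW(J')$ there are a biholomorphism $g\co\Delta\ra u^{-1}(E\times\Delta)$ and a holomorphic map $e\co\Delta\ra E$ with
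\[
u\big(g(z)\big)=\big(e(z),z\big)\,.
\]
Moreover:
\begin{enumerate}
\item[(i)] For each $\rho>r$ there is a constant $C_\rho$, independent of $u$, such that $|\rmd e|\leq C_\rho$ on $\Delta_\rho$ and $|\rmd u|\leq C_\rho$ on $u^{-1}(E\times\Delta_\rho)$.
\item[(ii)] The point $u(3)$ lies in $E\times\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $z\circ u\co u^{-1}(E\times\Delta)\ra\Delta$ is holomorphic and proper. A component on which it is constant would be compact and open, hence all of $S^2$, contradicting \eqref{eq:norm}. So $z\circ u$ is a branched covering. Its degree is the number of poles counted with multiplicity, which is $u\cdot E_\infty=1$. Let $g$ be its inverse and $e$ the $E$-component of $u\circ g$.

By \eqref{eq:norm} we have $g(z)=z+\sum_{k\geq1}g_kz^{-k}$, and (A) gives $|g_k|\leq r^{k+1}$. Hence
\begin{equation}
\label{eq:area}
|g(z)-z|\leq\frac{r^2}{|z|-r}\,.
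\end{equation}
The right-hand side is less than $1$ on the circle $|z-3|=1$. By Rouch\'e's theorem $g$ takes the value $3$, which proves (ii).

By \eqref{eq:area} and the theorems of Montel and Hurwitz, the injective holomorphic maps $\Delta\ra S^2$ of the form $z+O(1/z)$ form a compact family. So on $\Delta_\rho$ there is a uniform positive lower bound for $|\rmd g|$ in the round metric. By Lemma \ref{lem:max}, either $e$ is constant or $|\mathrm{Im}\,e|^2\leq h\circ e\leq R$. The interior gradient estimate for the harmonic map $\mathrm{Im}\,e\co\Delta\ra\R^n$ then bounds $|\rmd e|$ uniformly on $\Delta_\rho$. The chain rule gives (i).
\end{proof}

In particular $u^{-1}(E_\infty)=\{\infty\}$, so that $u(\C)\subset W$.

\subsubsection{Energy bounds}

We now work with the cylindrical structure $J$ and fix $\rho\in(r,1)$. For $u\in\WW(J)$ the set
\[
\Omega_u:=S^2\setminus u^{-1}(E\times\Delta_\rho)=S^2\setminus g(\Delta_\rho)
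\]
is a bounded domain in $\C$. Its oriented boundary is the smooth curve $\theta\mapsto g(\rho\rme^{\rmi\theta})$.

\begin{lem}
\label{lem:energy}
There is a constant $A$ such that for every non-standard $u\in\WW(J)$, every lift $\tilde u=(a,f)\co\C\ra\R\times\hat M$ of $u|_\C$ and every $\tau\in\TT$,
\[
\int_{\Omega_u}f^*\rmd\hat\alpha\leq\pi\rho^2
\qquad\text{and}\qquad
\int_{\Omega_u}\tilde u^*\rmd(\tau\hat\alpha)\leq A\,.
\]
\end{lem}

\begin{proof}
Along the circle $z=\rho\rme^{\rmi\theta}$ we have
\begin{equation}
\label{eq:boundary}
(f\circ g)^*\hat\alpha=\tfrac12\rho^2\,\rmd\theta+e^*(\rmd b+\lambda)\,.
\end{equation}
This circle is the boundary of $\Delta_\rho$ with the orientation reversed. Stokes' theorem on $\Omega_u$ and on $\Delta_\rho$ yields
\[
\int_{\Omega_u}f^*\rmd\hat\alpha=\pi\rho^2-\int_{\Delta_\rho}e^*\rmd\lambda\leq\pi\rho^2\,.
\]
By Stokes' theorem and $0\leq\tau\leq1$, the second integral in the lemma is at most the integral of the absolute value of \eqref{eq:boundary}. This is uniformly bounded, because $h\circ e\leq R$ and $|\rmd e|\leq C_\rho$ on the circle.
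\end{proof}

\subsubsection{Compactness}

The assumption on Reeb orbits is used only for the following estimate.

\begin{prop}
\label{prop:gradient}
There is a constant $C>1$ such that $\|\rmd u\|<C$ for all $u\in\WW(J)$.
\end{prop}

\begin{proof}
Otherwise there are non-standard $u_\nu\in\WW(J)$ with $m_\nu:=\|\rmd u_\nu\|\ra\infty$. Choose rotations $\sigma_\nu$ of $S^2$ such that $|\rmd u_\nu|$ is maximal at $\sigma_\nu(0)$, and set
\[
v_\nu(t):=u_\nu\big(\sigma_\nu(t/m_\nu)\big)\,,\qquad t\in\C\,.
\]
In the Euclidean metric of $\C$ we have $|\rmd v_\nu|\leq1$, with equality at $0$. By Lemma \ref{lem:max} and (E), a subsequence converges in $C^\infty_{\mathrm{loc}}$ to a non-constant $J$-holomorphic map $v\co\C\ra\{H=R\}$.

If $v(t)\in E\times\Delta$, then $v_\nu(t)\in E\times\Delta_{\rho'}$ for some $\rho'>r$ and all large $\nu$. Lemma \ref{lem:graph}(i) gives $|\rmd v_\nu(t)|\leq C_{\rho'}/m_\nu$, so $\rmd v$ vanishes on the open set $v^{-1}(E\times\Delta)$. The preimage of any point of $E\times\Delta$ is therefore open and closed in $\C$, and hence empty. So $v$ takes values in the compact subset $\{H=R\}\setminus(E\times\Delta)$ of $W$. Lift $v$ to $\tilde v=(a,f)\co\C\ra\R\times\hat M$.

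Let $D\subset\C$ be a compact disc. For large $\nu$ the set $v_\nu(D)$ avoids the closed set $E\times\Delta_\rho$, so $v_\nu|_D$ is a reparametrised piece of $u_\nu|_{\Omega_{u_\nu}}$. Choose the lifts of $u_\nu|_\C$ so that the induced lifts of $v_\nu|_D$ converge to $\tilde v|_D$. Both integrands in Lemma \ref{lem:energy} are non-negative, since $J$ is cylindrical. Letting $\nu\ra\infty$ and then exhausting $\C$ by discs, we obtain
\[
\int_\C f^*\rmd\hat\alpha\leq\pi\rho^2<\pi\,,\qquad
\sup_{\tau\in\TT}\int_\C\tilde v^*\rmd(\tau\hat\alpha)\leq A\,.
\]
By (H) there is a contractible periodic Reeb orbit of period less than $\pi$. This contradicts Lemma \ref{lem:orbits}.
\end{proof}

\subsection{Transversality\label{subsec:transversality}}

Fix an open ball $B\subset\{h>R\}\subset E$. For admissible $J'$ let $\WW_0(J')$ be the connected component of $\WW(J')$ that contains the standard spheres $u_c$, $c\in B$.

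\begin{lem}
\label{lem:persist}
If $J'$ is admissible and sufficiently $C^\infty$-close to $J$, then $\|\rmd u\|<C$ for all $u\in\WW_0(J')$.
\end{lem}

\begin{proof}
Suppose that this fails for a sequence $J_\nu\ra J$. The continuous function $u\mapsto\|\rmd u\|$ on the connected space $\WW_0(J_\nu)$ takes the value $1$ and a value at least $C$. So there is $u_\nu\in\WW_0(J_\nu)$ with $\|\rmd u_\nu\|=C$. These spheres are non-standard and hence lie in $\{H=R\}$. By (E) a subsequence converges to some $u\in\WW(J)$ with $\|\rmd u\|=C$, contradicting Proposition \ref{prop:gradient}.
\end{proof}

Choose $J'$ as in (T), so close to $J$ that Lemma \ref{lem:persist} applies, and put $\WW:=\WW_0(J')$.

\begin{prop}
\label{prop:ev}
The space $\WW$ is a connected orientable manifold. The evaluation map
\[
\ev\co\WW\times\C\lra W\,,\qquad(u,t)\longmapsto u(t)\,,
\]
is proper, and it is a diffeomorphism over the open set $B\times\C$.
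\end{prop}

\begin{proof}
Let $\mathcal M$ be the space of all $J'$-holomorphic maps $u\co S^2\ra X$ with $u\cdot E_\infty=1$. They are simple, because the intersection number of a $k$-fold cover is divisible by $k$. Those that meet $U$ are regular by the choice of $J'$. The others are reparametrised standard spheres. For these the linearised operator is the Dolbeault operator of $\mathcal O^{\oplus n}\oplus\mathcal O(2)$, which is onto. By (T), $\mathcal M$ is an oriented manifold.

For $u\in\mathcal M$ the meromorphic function $z\circ u$ on $u^{-1}(E\times\Delta)$ has exactly one pole, which is simple. Every $2$-jet of a local biholomorphism of $S^2$ belongs to exactly one M\"obius transformation. So there is a unique $\mu\in\mathrm{PSL}_2(\C)$, depending smoothly on $u$, such that $u\circ\mu$ satisfies \eqref{eq:norm}. The map $u\mapsto\mu$ is equivariant under reparametrisation, hence a submersion. Its fibre $\WW(J')$ over the identity is thus an orientable manifold, and so is the component $\WW$.

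By Lemma \ref{lem:max}, a sphere in $\WW$ that meets a sublevel set of $H$ is contained in it. By Lemma \ref{lem:persist} and (E), the spheres meeting a given closed sublevel set therefore form a compact subset of $\WW$. So the evaluation map $\WW\times S^2\ra X$ is proper. The preimage of $W$ is $\WW\times\C$, which shows that $\ev$ is proper.

Again by Lemma \ref{lem:max}, the only spheres that meet $B\times\C$ are the $u_c$ with $c\in B$. Hence $(c,t)\mapsto(u_c,t)$ inverts $\ev$ over $B\times\C$.
\end{proof}

\section{The homotopy type\label{sec:homotopy}}

The hypersurface $\{b=\sqrt R\}\subset Y$ avoids $K$. So $\hat M$ contains the $d$-torus
\[
T:=\big\{b=\sqrt R,\ \bfp=0,\ z=0,\ \bfx=\bfy=0\big\}\,,
\]
whose normal bundle is trivial.

\subsection{Homology and fundamental group\label{subsec:homology}}

\begin{lem}
\label{lem:onto}
The homomorphism $\pi_1T\ra\pi_1\hat M$ is onto. For every connected covering $p\co N\ra\hat M$ the homomorphism $H_*\big(p^{-1}(T)\big)\ra H_*(N)$ is onto.
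\end{lem}

\begin{proof}
Let $F\co\WW\times\C\ra\hat M$ be $\ev$ followed by the projection $S^1\times\hat M\ra\hat M$. We first deform $F$ into $T$. Contracting $\C$ to the point $3$ deforms $F$ into $\{|z|>r\}$, by Lemma \ref{lem:graph}(ii). Within this set move $b$ linearly to $\sqrt R$. Then, within $\{b=\sqrt R\}$, scale $\bfp,z,\bfx,\bfy$ to zero.

Lift $\ev$ to the connected covering of $W$ that belongs to the subgroup $\ev_*\pi_1(\WW\times\C)$. The lift is proper, so it has a degree. In the fibre over a point of $B\times\C$, one point is a regular value with a single preimage, and the others have no preimage. So the covering has one sheet. Thus $\ev$ and $F$ are $\pi_1$-surjective, which gives the first claim.

For the second claim let $P\ra\WW\times\C$ be the pull-back along $\ev$ of the covering $S^1\times N\ra W$. The induced map $\phi\co P\ra S^1\times N$ of oriented manifolds is proper, and it is a diffeomorphism over a non-empty open set. So it has degree $\pm1$, and
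\[
\phi_*\big(\phi^*\kappa\cap[P]\big)=\pm\,\kappa\cap[S^1\times N]
\]
for every compactly supported cohomology class $\kappa$. By Poincar\'e duality $\phi$ is onto in homology, and hence so is its projection $P\ra N$. This projection covers $F$. Lifting the deformation of $F$ deforms it into $p^{-1}(T)$.
\end{proof}

\begin{prop}
\label{prop:type}
The inclusion $T\subset\hat M$ is a homotopy equivalence, and $\partial M\subset M$ induces an isomorphism of fundamental groups.
\end{prop}

\begin{proof}
Since $2n-d\geq2$, we have $\pi_1\partial M=\Z^d$, and the inclusion $Y\setminus\Int K\subset Y$ is an isomorphism on $\pi_1$. So is $T\subset Y$, and therefore so is $T\subset Y\setminus\Int K$. In view of \eqref{eq:collar}, this identifies $\pi_1T\ra\pi_1\hat M$ with $\pi_1\partial M\ra\pi_1M$. By Lemma \ref{lem:onto} this homomorphism is onto.

The same lemma with $N=\hat M$ gives $H_k(M)=0$ for $k>d$. As $2n-1>d$, duality yields
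\[
H_2(M,\partial M;\Q)\cong H^{2n-1}(M;\Q)=0\,.
\]
So $H_1(\partial M;\Q)\ra H_1(M;\Q)$ is injective. Because $\pi_1\partial M=\Z^d$ embeds into $H_1(\partial M;\Q)$, the homomorphism $\pi_1\partial M\ra\pi_1M$ is injective as well.

Now let $N$ be the universal covering of $\hat M$. By what we have just shown, $p^{-1}(T)\cong\R^d$. Lemma \ref{lem:onto} says that $N$ is acyclic, hence contractible. Thus $T\subset\hat M$ induces isomorphisms of all homotopy groups, and Whitehead's theorem applies.
\end{proof}

\subsection{An $h$-cobordism\label{subsec:cobordism}}

Using \eqref{eq:collar}, add a compact collar to $M$ to obtain a copy $M_1\subset\hat M$ of $M$ with $T\subset\Int M_1$. Let $M_0\cong T^d\times D^{2n+1-d}$ be a closed tubular neighbourhood of $T$ in $\Int M_1$. By Proposition \ref{prop:type} the inclusion $M_0\subset M_1$ is a homotopy equivalence.

\begin{prop}
\label{prop:hcob}
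The manifold $V:=M_1\setminus\Int M_0$ is an $h$-cobordism with fundamental group $\Z^d$.
\end{prop}

\begin{proof}
The torus $T$ has codimension at least $3$, so $V\subset M_1$ and $\partial M_0\subset M_0$ are isomorphisms on $\pi_1$. By Proposition \ref{prop:type} the same then holds for $\partial M_0\subset V$ and $\partial M_1\subset V$. With local coefficients in $\Lambda=\Z[\pi_1M_1]$, excision gives
\[
H_*(V,\partial M_0;\Lambda)=H_*(M_1,M_0;\Lambda)=0\,.
\]
By the theorems of Hurewicz and Whitehead, $\partial M_0\subset V$ is a homotopy equivalence. Poincar\'e--Lefschetz duality now gives
\[
H_k(V,\partial M_1;\Lambda)\cong H^{2n+1-k}(V,\partial M_0;\Lambda)=0
\]
for all $k$, so $\partial M_1\subset V$ is a homotopy equivalence too.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:main}}]
Proposition \ref{prop:type} gives the homotopy type of $M$ for every $n$. By the $s$-cobordism theorem \cite{ker65}, a compact smooth $h$-cobordism of dimension at least $6$ is a product if its fundamental group has trivial Whitehead group. Moreover $\mathrm{Wh}(\Z^d)=0$ by \cite{bhs64}. For $n\geq3$ it follows that $V$ is a product, and
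\[
M\cong M_1\cong M_0\cong T^d\times D^{2n+1-d}\,.
\]
For $n=1$ we have $d=0$. Then $M$ is a contractible compact $3$-manifold with boundary $S^2$, hence a ball by Perelman's solution of the Poincar\'e conjecture \cite{mt07}.
\end{proof}

\begin{rem}
In \cite{bsz19} the case $n=1$ is quoted from \cite{eh94}. As in \cite{eh94}, one can avoid the Poincar\'e conjecture. For $n=1$ the spheres in $\WW(J)$ homologous to $u_c$, $c\in B$, are embedded, pairwise disjoint and regular, by the adjunction formula, positivity of intersections and automatic transversality \cite[Sections 2.6 and 3.3]{ms12}. So Proposition \ref{prop:ev} holds with $J'=J$. The evaluation map $\WW\times S^2\ra X$ is then proper, injective and of degree $\pm1$, hence a homeomorphism. It commutes with translations in $a$ and identifies $\WW\times\{\infty\}$ with $E_\infty$. Thus $\hat M=W/S^1$ is homeomorphic to $(E/S^1)\times\C=\R^3$, and $M$ is a ball by the theorems of Moise and Alexander.
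\end{rem}

\begin{rem}
\label{rem:five}
The diffeomorphism statement also holds for $n=2$. If $d=0$, then $M$ is contractible with boundary $S^4$, and hence diffeomorphic to $D^5$ by \cite[\S9]{mil65}. If $d=1$, then $M\cup_\partial(D^2\times S^3)$ is a simply connected homology $5$-sphere by Proposition \ref{prop:type}, and hence diffeomorphic to $S^5$ by \cite[\S9]{mil65}. So $M$ is the exterior of a smooth knot $S^3\subset S^5$ whose complement is homotopy equivalent to a circle. Such a knot is trivial \cite{lev70,sha68}, and therefore $M\cong S^1\times D^4$.
\end{rem}

\end{document}
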